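\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Eis}{{\rm Eis}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathbf x}
\newcommand{\bp}{\boldsymbol\pi}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Zeta functions of non-compact complexes]{Zeta Functions of Non-compact Arithmetic Complexes Arising from $\PGL(n)$}
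\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all zeros and poles, with their multiplicities, of the edge zeta function of the congruence quotients of the Bruhat--Tits building attached to $\GL_n$ over a global function field. The rank, the field and the level are arbitrary. The closed form is built from the discrete automorphic spectra of $\GL_a$, $a\le n$, and the divisors of intertwining operators, and it implies a Riemann hypothesis. For $n=3$ we also evaluate the gallery zeta function, and obtain the zeta identity of Kang and Li with an explicit Eisenstein factor.
\end{abstract}
\maketitle

\section{Introduction}

The zeta function of a finite $(q+1)$-regular graph $X$ is an Euler product over primitive closed geodesics. Ihara \cite{Ih} showed that it equals $(1-u^2)^{\chi(X)}/\det(I-Au+qu^2I)$, so its divisor can be read from the spectrum of $X$. Kang and Li found the analogue in dimension two. Let $F$ be a nonarchimedean local field with uniformizer $\varpi$ and residue field of size $q$, and let $\B$ be the building of $\PGL_n(F)$. Write $Z_1$ for the zeta function of the type $1$ edge operator $L_E$ and, when $n=3$, $Z_2$ for that of the chamber operator $L_B$.

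\begin{theorem}[Kang--Li \cite{KL}]
Let $\Gamma\subset\PGL_3(F)$ be discrete, cocompact, torsion-free, type-preserving and regular. For $X=\Gamma\backslash\B$, with vertex Hecke operators $A_1,A_2$,
$$\frac{Z_1(X,u)Z_1(X,u^2)}{Z_2(X,-u)}=\frac{(1-u^3)^{\chi(X)}}{\det(I-A_1u+qA_2u^2-q^3u^3I)}.$$
\end{theorem}

Kang, Li and Wang \cite{KLW} removed regularity and computed the divisor of each factor from the representations in $L^2(\Gamma\backslash\PGL_3(F))$. Kang and Yu \cite{KY} proved the identity for all $n$. These results concern compact quotients.

Groups such as $\PGL_n(\mathbb F_q[t])$ are not cocompact, and they have continuous spectrum. For $n=2$ this situation is studied in \cite{Na,DK,APW}. In higher rank the only published computations we know are those of Hong and Kwon \cite{HK1,HK2}, who found $Z_1$ and $Z_2$ for the single group $\PGL_3(\mathbb F_q[t])$. They raise the questions of the zeta identity, of higher rank, and of the spectral meaning of the zeros and poles for congruence subgroups. Here we give the complete spectral answer for $Z_1$ in every rank and at every level, and for $Z_2$ when $n=3$.

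Let $k$ be a global function field with $q_0$ constants, let $\infty$ be a place of degree $\delta$, and put $F=k_\infty$, so that $q=q_0^\delta$. Let $A$ be the ring of functions regular outside $\infty$, and let $\A=F\times\A_f$ be the adeles. Fix a nonzero ideal $\mathfrak n\subset A$, with set of prime divisors $S$. Let $K\subset\GL_n(\widehat A)$ be any subgroup containing the principal congruence subgroup $K(\mathfrak n)$. The complex
$$X_K=\GL_n(k)\backslash\big(\B\times\GL_n(\A_f)/K\big)$$
is a finite disjoint union of non-compact quotients $\Gamma\backslash\B$, indexed by $\A_f^\times/k^\times\det K$.

The answer is expressed by one series $\zeta$, which serves for all $n$ and all $K$ of level $\mathfrak n$. Define $\deg$ on ideles by $|x|=q_0^{-\deg x}$, and write $\pi_z=\pi\otimes z^{\deg\det}$ for $z\in\C^\times$. Let $\D$ be the set of all twists $\pi=\pi'_z$ of unitary discrete automorphic representations $\pi'$ of the groups $\GL_a(\A)$, $a\ge1$, having a nonzero vector fixed by $K(\mathfrak n)$ and by an Iwahori subgroup at $\infty$. Put $\rk\pi=a$ and $|\pi|=|z|$, and let $\omega(\pi)$ be the central character at $\varpi$. Let $\D_0$ consist of those $\pi$ which are unramified at $\infty$. Let $d(\pi)$ be the algebraic multiplicity of $q^{(a-1)/2}$ as an eigenvalue of $L_E$ on $\pi_\infty$.

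Finite length representations $X$ of the groups $\GL_a(k_S)$ form a Grothendieck ring under normalized parabolic induction $\times$. Adjoin a variable $x_\pi$ for each $\pi\in\D$, and put $y_\pi=[\pi_S]x_\pi$. For $\pi\in\D_0$ we define in \S\ref{divisor} an additive operator $\partial_\pi$. It sends $[X]\x$, where $\x$ is a monomial, to $x_\pi\x$ times the polar divisor of an explicit intertwining operator on $\pi_S\times X$. Set
$$D_\pi=\frac{\log(1+y_\pi)}{y_\pi}\,\partial_\pi,\qquad
\Phi_\lambda=\prod_{\pi\in\D_0,\ |\pi|>\lambda}\exp D_\pi,$$
where the factors with smaller $|\pi|$ act first. When $\mathfrak n=A$, the operator $\exp D_\pi$ just multiplies a monomial by $(1+x_\pi)^m$, where $m$ is the order of pole of a ratio of Rankin--Selberg $L$-functions with a modified factor at $\infty$. Our series is
\begin{equation}\label{zeta}
\zeta=\Phi_1(1)-\Phi_0(1)+\sum_{\pi\in\D\smallsetminus\D_0}d(\pi)\,\Phi_{|\pi|}(y_\pi).
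\end{equation}
Its part $\zeta_n$ of total rank $n$ is a finite sum with integer coefficients (\S3). Extend $\omega$ multiplicatively to monomials. For a finite sum $\xi=\sum_i m_i[X_i]\x_i$ of rank $n$, put
$$\ZZ(\xi,u)=\prod_i\Big(1-q^{n(n-1)/2}\,\omega(\x_i)^{-1}u^n\Big)^{-m_i\dim X_i^{K_S}}.$$

\smallskip
{\bf Main Theorem.} {\it Let $n\ge2$, and let $k$, $\infty$ and $K$ be as above.

{\rm (1)} The edge zeta function is the rational function $Z_1(X_K,u)=\ZZ(\zeta_n,u)$.

{\rm (2)} If $u_0$ is a zero or pole of $Z_1(X_K,u)$, then $u_0^{-n}$ is algebraic, and for some integer $w$ all its conjugates have absolute value $q^{w/2}$.

{\rm (3)} For $n=3$, statement {\rm (2)} also holds for $Z_1(X_K,u^2)/Z_2(X_K,-u)$, and
\begin{equation}\label{identity}
\frac{Z_1(X_K,u)Z_1(X_K,u^2)}{Z_2(X_K,-u)}
=\frac{(1-u^3)^{\chi(X_K)}\ \ZZ(\zeta_\Eis,u)}{\det\big(I-A_1u+qA_2u^2-q^3u^3I\mid L^2_{\rm disc}(X_K)\big)}.
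\end{equation}
Here $\zeta_\Eis$ is the part of $\zeta_3+\zeta'$ of degree at least two in the variables $x_\pi$, and $\zeta'$ is the finite sum \eqref{zetaprime}. It involves only automorphic representations of $\GL_1$ and $\GL_2$.}
\smallskip

Statement (2) is a Riemann hypothesis of the kind satisfied by a non-proper variety over a finite field. For the polynomial ring the series can be summed.

\begin{corollary}\label{poly}
For $\Gamma=\PGL_n(\mathbb F_q[t])$,
$$Z_1(\Gamma\backslash\B,u)=\prod_{\substack{r\ge1,\ n_i\ge1\\ n_1+\dots+n_r=n}}
\Big(1-q^{\binom n2+\binom{n_1}2+\dots+\binom{n_r}2}u^n\Big)^{(-1)^r}.$$
\end{corollary}

For $n=3$ this is the formula of \cite{HK1}. We do not treat galleries for $n\ge4$, and when $X_K$ is disconnected we do not separate its components.

The proof starts from the spectral side of the trace formula of Arthur \cite{Ar2} and Lafforgue \cite{La1}. Yu \cite{Yu} evaluated that side at level one, in terms of Rankin--Selberg $L$-functions, in order to count cusp forms. At general level the intertwining operators are matrices. We show that their weighted traces have simple poles, and that each residue is again a weighted trace, taken on Jantzen layers. Residues of weighted characters were studied by Arthur \cite{Ar3}. The shape of $\Phi_\lambda$ is that of the wall-crossing products in \cite{KoS}, and the level one recursion of \S8 was suggested by the thermodynamic Bethe ansatz \cite{KSV}.

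The zeta functions are defined in \S2, and the operators $\partial_\pi$ in \S3. In \S4 we put the trace formula in the form we need, and in \S5 we diagonalize the edge operator. Parts (1) and (2) are proved in \S6, part (3) in \S7, and Corollary \ref{poly} in \S8.

\section{Geodesics in $\B$ and in $X_K$}

\subsection{Edges and chambers}
A type $1$ edge is a homothety class of pairs of lattices $L_0\supset L_1$ of index $q$. The operator $L_E$ sums a function over the $q^{n-1}$ edges $L_1\supset L_2$ with $L_2\not\supset\varpi L_0$. It is the Hecke operator of $E\,{\rm diag}(\varpi,1,\dots,1)E$, where $E$ is the standard parahoric subgroup of type $(1,n-1)$.

For $n=3$, a directed chamber is a chain $L_0\supset L_1\supset L_2\supset\varpi L_0$ with steps of index $q$. The operator $L_B$ sums over the $q$ chambers $L_1\supset L_2\supset L_3$ with $L_3\ne\varpi L_0$. Let $e$ be the operator which averages over $L_1$. Then $L_B^2e$ is the adjacency operator of type $2$ edges.

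\subsection{The zeta functions}
On $X_K$ these operators are infinite matrices. By the trace we mean the sum of the diagonal entries.

\begin{lemma}\label{finite}
Let $m\ge1$, and let $h$ be $L_E^m$ or, for $n=3$, either $L_B^m$ or $L_B^me$ with $m$ even. Only finitely many diagonal entries of $h$ are nonzero, and all vanish unless $n\mid m$.
\end{lemma}

\begin{proof}
A point of $\GL_n(\A)$ defines a vector bundle $\mathcal E$ on the curve of $k$. A nonzero diagonal entry gives $\gamma\in\GL_n(k)$ and $j\in\Z$ such that $\gamma$ is an automorphism of $\mathcal E$ outside $\infty$, and $\varpi^j\gamma$ translates a geodesic chain of lattices by index $q^m$. The product formula gives $m=nj$.

The eigenvalues of $\varpi^j\gamma$ have valuations $(m,0,\dots,0)$ in the first case and $(m/2,m/2,0)$ in the others. On a $\gamma$-stable $k$-subspace of dimension $a$, the determinant of $\varpi^j\gamma$ has valuation $aj$. For $0<a<n$ this is not a sum of some of the listed valuations, so there is no such subspace. But $\gamma$ is a map $\mathcal E\to\mathcal E(j\infty)$, so it preserves each step of the Harder--Narasimhan filtration at which the slope drops by more than $j\delta$. Hence all drops are at most $j\delta$. This leaves finitely many bundles up to twisting by $\mathcal O(\infty)$.
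\end{proof}

We can therefore define
$$Z_1(X_K,u)=\exp\sum_{m\ge1}\frac{\Tr L_E^m}{m}u^m,\qquad Z_2(X_K,u)=\exp\sum_{m\ge1}\frac{\Tr L_B^m}{m}u^m.$$
These are the weighted Euler products of \cite{DK,HK1,HK2}. Modulo any power of $u$, each equals $\det(I-uL)^{-1}$ for a large finite submatrix $L$. Hence both lie in $1+u\Z[[u]]$.

\section{Intertwining operators and their divisors}

\subsection{The discrete spectrum}\label{discrete}
By M\oe glin and Waldspurger \cite{MW1}, each $\pi\in\D$ is the Langlands quotient of
$$\sigma|\det|^{(b-1)/2}\times\dots\times\sigma|\det|^{(1-b)/2}$$
for a cuspidal $\sigma$, and the discrete spectrum has multiplicity one. In each rank $\D$ has finitely many twist classes \cite{Ha1}. If $\sigma$ is unitary, then every $\sigma_v$ is tempered \cite{La2}.

The component $\pi_\infty$ embeds in an unramified principal series. Let $\beta(\pi)$ be the multiset of values at $\varpi$ of the inducing characters; we call them the parameters of $\pi$. Put $c(x)=(1-x/q)/(1-x)$ and
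$$s(\pi,\pi')=q_0^{(1-g)\rk\pi\rk\pi'}\,
\frac{L^{S,\infty}(0,\pi\times\pi'^\vee)}{L^{S,\infty}(1,\pi\times\pi'^\vee)}
\prod_{\beta\in\beta(\pi),\ \beta'\in\beta(\pi')}c(\beta/\beta'),$$
where $g$ is the genus. This is a rational function of the twists.

For finite length representations $X,Y$ over $k_S$, let $J(X_z,Y):X_z\times Y\to Y\times X_z$ be the standard intertwining integral. It is natural in $X$ and $Y$, rational in $z$, and generically invertible, and for a product it is the composite of the operators of the factors \cite[IV]{Wa}. We always identify the spaces of different twists by restriction to the maximal compact subgroup.

For $\pi,\pi'\in\D_0$ put $M(\pi,\pi')=s(\pi,\pi')J(\pi_S,\pi'_S)$. By the Gindikin--Karpelevich formula, this is the global intertwining operator on vectors which are spherical outside $S$. The global operator has the following properties for all $\pi,\pi'\in\D$.
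\begin{itemize}
\item[(M1)] $M(\pi',\pi)M(\pi,\pi')=1$, and $M(\pi,\pi')$ is holomorphic and invertible where $|\pi|=|\pi'|$.
\item[(M2)] $M(\pi,\pi)=-1$.
\end{itemize}
For (M1) see \cite[IV, VI]{MW2}. For (M2), the functional equation writes $M(\pi_z,\pi)$ as the product of the normalized local operators and the scalar
$L(1,\pi_{1/z}\times\pi^\vee)/L(1,\pi_z\times\pi^\vee)$.
At $z=1$ the product of the normalized operators is the identity. This is \cite[\S6]{KS} for tempered components, and it passes to Langlands quotients by the multiplicativity of normalized operators \cite[\S2]{Ar3}. The scalar tends to $-1$, because $L(s,\pi\times\pi^\vee)$ has a pole of odd order $2b-1$ at $s=1$.

\subsection{The operator $\partial_\pi$}\label{divisor}
Let $\x=x_{\pi_1}\cdots x_{\pi_r}$, and let $X$ be a finite length representation of the same total rank. For $\pi\in\D_0$ define
\begin{equation}\label{marked}
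M(\pi,X\x)=\prod_{\beta\in\beta(\pi)}c(\beta)^{-1}\ \prod_{i=1}^r s(\pi,\pi_i)\cdot J(\pi_S,X).
\end{equation}
Let $Y_m\subset\pi_S\times X$ consist of the values at $z=1$ of the holomorphic sections $f(z)$ for which $(z-1)^mM(\pi_z,X\x)f(z)$ is holomorphic. This is the Jantzen filtration. Set
$$\partial_\pi([X]\x)=\sum_{m\in\Z}m\,[Y_m/Y_{m-1}]\;x_\pi\x.$$

The source and target of $M=M(\pi_z,X\x)$ give lattices $\LL,\LL'$ over $\C[[z-1]]$. By elementary divisors, the sum above is their relative index
$$[M\LL/(M\LL\cap\LL')]-[\LL'/(M\LL\cap\LL')].$$
It is therefore additive in $X$ and under composition of operators. In particular, the same construction with $\pi^a=\pi\times\dots\times\pi$ in place of $\pi$ gives $a\,y_\pi^{a-1}\partial_\pi$. Also
\begin{equation}\label{eps}
\partial_\pi(1)=\ve(\pi)y_\pi,\qquad
\ve(\pi)=\#\{\beta\in\beta(\pi):\beta=q\}-\#\{\beta\in\beta(\pi):\beta=1\}.
\end{equation}
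For given $[X]\x$, only finitely many $\pi$ of each rank have $\partial_\pi([X]\x)\ne0$. So $\zeta$ has finitely many terms in each rank.

\subsection{Integrality}
\begin{proposition}\label{integral}
If $\pi,\pi'\in\D_0$ and $|\pi|=|\pi'|$, then $\partial_\pi$ commutes with $y_{\pi'}$ and with $\partial_{\pi'}$. The operator $\exp D_\pi$ preserves integral classes.
\end{proposition}

\begin{proof}
Commutation with $y_{\pi'}$ follows from (M1). Multiplying all the operators $M(\pi_z,\,\cdot\,)$ of \eqref{marked} by $(z-1)^N$ changes $\partial_\pi$ by $-Ny_\pi$, and $\exp D_\pi$ by the factor $(1+y_\pi)^{-N}$. So, for fixed $X\x$ and $\pi_1,\dots,\pi_r\in\D_0$ of equal modulus, we may assume that each $M((\pi_i)_z,X\x)$ is holomorphic at $z=1$.

Let $R=\C[[z_1-1,\dots,z_r-1]]$. Each ordering of $X$ and the $(\pi_i)_{z_i}$ gives an induced representation over $R$. The operators $M$ realize these as lattices in one space. By (M1), the lattice $\LL_I$ depends only on the set $I$ of factors standing to the right of $X$. We have $\LL_I\subset\LL_{I'}$ for $I\subset I'$.

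Take cokernels of this cube in the directions $1,\dots,r$ successively. At each step the maps are injective, because $J$ is generically invertible for representations of finite length. So the complex of the cube resolves a representation $Q_r$ of finite length, and, with the monomial attached,
$$[Q_r]=(-\partial_{\pi_r})\cdots(-\partial_{\pi_1})([X]\x).$$
The order of the directions is immaterial. This proves the commutativity.

Now let all $\pi_i=\pi$. The symmetric group $\mathfrak S_r$ acts on the cube by permuting the variables; twist this action by the sign. Let $\sigma$ have cycle lengths $a_1,\dots,a_p$, and put $R_\sigma=R/(z_i-z_{\sigma(i)})$. We compute the trace of $\sigma$, with values in the complexified Grothendieck group, as in the classical construction of Adams operations. The Koszul resolution of $R_\sigma$ gives
$$\Tr(\sigma\mid Q_r\otimes^L_RR_\sigma)=a_1\cdots a_p\,\Tr(\sigma\mid Q_r).$$

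By (M2), over $R_\sigma$ the lattice $\LL_I$ depends only on how many elements $I$ has in each cycle, and $\sigma$ acts trivially on the lattices. In the directions of one cycle of length $a$, the complex is thus $\bigoplus_i\LL_i\otimes\bigwedge^i\C^a$, with differential the wedge product with $(1,\dots,1)$. Write $\C^a=\C\oplus V$. The complex is the direct sum, over $0\le i<a$, of the complexes $(\LL_i\to\LL_{i+1})\otimes\bigwedge^iV$. The cycle has trace $(-1)^i$ on $\bigwedge^iV$. Hence all summands count with the sign of the top one, which is $+1$. Doing this for every cycle gives $a_1\cdots a_p$ cubes, each of class $\prod_l(-y_\pi^{a_l-1}\partial_\pi)([X]\x)$. This class is therefore $\Tr(\sigma\mid Q_r)$. Averaging over $\sigma$ yields
$$\exp(D_\pi)([X]\x)=\sum_{r\ge0}(-1)^r\,[Q_r^{\mathfrak S_r}],$$
which is integral.
\end{proof}

\subsection{Purity}
Call a nonzero algebraic number \emph{pure} if all its conjugates have the same absolute value. Pure numbers form a group which is closed under taking roots. Call $\pi\in\D$ pure if $\omega(\pi)$ is pure and $|\pi|\in q_0^{\Z/2}$.

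\begin{proposition}\label{pure}
Every variable $x_\pi$ occurring in $\zeta$ belongs to a pure $\pi$.
\end{proposition}

\begin{proof}
By Lafforgue \cite[VI.9, VII.5, VII.6]{La2}, a cuspidal representation whose central character has finite order corresponds, compatibly at all places, to an $\ell$-adic sheaf which is pure of weight zero. Deligne's theorems \cite[1.8.4, 3.3.4]{De} and \S\ref{discrete} then give two facts for pure $\pi,\pi'$.
\begin{itemize}
\item[(a)] Each member of the supercuspidal support of $\pi_v$ has a half-integral exponent and a central character with pure values.
\item[(b)] The zeros and poles in $\C^\times$ of $s(\pi_z,\pi')$ are pure, with absolute values in $q_0^{\Z/2}$.
\end{itemize}
By (a), $\pi$ is pure whenever $\beta(\pi)$ contains an integral power of $q$. This covers all $\pi$ with $d(\pi)\ne0$ or $\ve(\pi)\ne0$.

Now let $X$ be a subquotient of $\pi_{1,S}\times\dots\times\pi_{r,S}$ with all $\pi_i$ pure. Then $J(\pi_S,X)$ is a subquotient of a composite of operators $J(\rho,\rho')$ between supercuspidal representations. Each of these is holomorphic and invertible unless $\rho\cong\rho'|\det|^i$ with $i\in\{0,\pm1\}$. By (a) and (b), $\partial_\pi([X]x_{\pi_1}\cdots x_{\pi_r})$ vanishes unless $\pi$ is pure. The claim follows by induction on the degree.
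\end{proof}

\section{Traces of Hecke operators on $X_K$}

\subsection{Eisenstein series}
The unitary members of $\D$ form a union of circles. Give it the measure $d\pi$ which is locally $dz/(2\pi iz)$ in the twisting variable. Let $\bp=(\pi_1,\dots,\pi_r)$ be a unitary tuple of total rank $n$, with standard parabolic subgroup $P=M_PN_P$.

Realize the induced representation $I(\bp)$ in functions on $M_P(k)N_P(\A)\backslash\GL_n(\A)$. Let $H(g)\in\Z^r$ record $-\deg\det$ of the Levi blocks of $g$. The inner product $\langle\phi,\phi'\rangle$ is the mean over $\Z^r$ of the integrals of $\phi\bar\phi'$ on the fibers of $H$. We consider only vectors fixed by $K$ and by the Iwahori subgroup. For an ordering $w$ of the factors, let $M_w(\bp):I(\bp)\to I(w\bp)$ be the global intertwining operator, which is unitary.

For $T\in\Z^n$ put $T_0=0$ and $\kappa(T)=\min_{0<i<n}(2T_i-T_{i-1}-T_{i+1})$. Let $\mathcal C(T)\subset\GL_n(k)\backslash\GL_n(\A)$ be the set where the bundle has degree $T_n$ and all subbundles of rank $i$ have degree at most $T_i$. For a function $U$ on nonempty subsets of $\{1,\dots,r\}$, let $H_w(U)$ be the vector whose sum over each initial segment $I$ of $w$ is $U(I)$. Regard $T$ as the function $I\mapsto T_{\rk I}$, where $\rk I=\sum_{i\in I}\rk\pi_i$. Put $\Delta_w(z)=\prod_{i<r}(1-z_{w(i+1)}/z_{w(i)})$.

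We use two known results. The first is the spectral decomposition \cite[VI]{MW2}: the kernel of a Hecke operator $h$ is, on the diagonal,
\begin{equation}\label{planch}
\sum_r\frac1{r!}\int\sum_\phi\Eis(g,h\phi)\overline{\Eis(g,\phi)}\,d\bp,
\end{equation}
with $\phi$ in an orthonormal basis of $I(\bp)$. The second is the inner product formula of Langlands and Arthur \cite{Ar1}, proved for function fields in \cite[Ch.~5]{LL}. At a fixed level and for large $\kappa(T)$, Arthur's truncation is restriction to $\mathcal C(T)$. The formula then says that, as $T\to\infty$ with $\kappa(T)/\|T\|$ bounded below by a positive constant,
\begin{equation}\label{inner}
\int_{\mathcal C(T)}\Eis(\phi)\overline{\Eis(\phi')}
=\sum_{w,w'}\sum_z\langle M_w\phi,z^HM_{w'}\phi'\rangle\frac{z^{H_w(T)}}{\Delta_w(z)}+O(e^{-c\kappa(T)})
\end{equation}
for some $c>0$. This holds uniformly for unitary $r$-tuples $\bp,\bp'$ and unit vectors $\phi\in I(\bp)$, $\phi'\in I(\bp')$. The inner sum is over the finitely many unitary $z=(z_1,\dots,z_r)$ with $w(\bp_z)=w'\bp'$. Singular values are taken by continuity.

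\subsection{The trace formula averaged over degrees}
For blocks $\mathbf\Pi=(\Pi_1,\dots,\Pi_r)$ with intertwining operators $M_w$, define
\begin{equation}\label{Omega}
\Omega(\mathbf\Pi)=\lim_{\mu\to0}\sum_w
\frac{M_w(\mathbf\Pi_{\exp\mu})^{-1}M_w(\mathbf\Pi)}{\prod_{i<r}(\mu_{w(i)}-\mu_{w(i+1)})}.
\end{equation}
The limit exists. Indeed, if two orderings differ by exchanging neighbors $i,l$, their numerators agree on $\mu_i=\mu_l$, so the poles cancel in pairs. A change of the initial ordering conjugates $\Omega$.

The next proposition is a form of the Arthur--Lafforgue trace formula. We derive it because its constants are essential below.

\begin{proposition}\label{TF}
Let $h$ be a Hecke operator at $\infty$ which preserves degrees and has finitely many nonzero diagonal entries in each degree. The mean $t(h)$ of its traces over all degrees is
$$t(h)=\sum_{r\ge1}\frac1{r!}\sum_{a_1,\dots,a_r\ge1}\ \prod_{i=1}^r\frac{(-1)^{a_i-1}}{a_i^2}
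\int\Tr\big(\Omega(\pi_1^{a_1},\dots,\pi_r^{a_r})\,h\big)\,d\pi_1\cdots d\pi_r,$$
where the $\pi_i$ are unitary and $\sum a_i\rk\pi_i=n$.
\end{proposition}

\begin{proof}
Integrate \eqref{planch} over $\mathcal C(T)$ and insert \eqref{inner}, with $\bp'\to\bp$. Group the terms by the permutation $\sigma$ relating $w$ and $w'$. The condition on $z$ becomes $\pi'_{\sigma(i)}=(\pi_i)_{z_i}$.

\emph{Step 1. Fourier expansion.} This device is from \cite{LW}. Fix $\sigma$, $\bp$ and the two vectors, and let $\bp'$ vary with $z$. The inner products $f_w(z)$ in \eqref{inner} are analytic on the torus. By (M1), two of them agree on $z_i=z_l$ if the orderings differ by exchanging the neighbors $i,l$.

Introduce a unit variable $\xi_I$ for each nonempty subset $I$. Regard $f_w$ as a function of the $\xi_I$ with $I$ an initial segment of $w$, through $z_i=\prod_{I\ni i}\xi_I$. We get functions on coordinate subtori which agree on the intersections. By inclusion--exclusion they extend to one analytic function on the whole torus. Its Fourier series gives
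$$f_w(z)=\sum_Uf_U\,z^{H_w(U)},$$
with exponentially decreasing coefficients $f_U$ independent of $w$. So the sum over $w$ equals
$$\sum_Uf_U\,G(T+U,z),\qquad G(U,z)=\sum_wz^{H_w(U)}/\Delta_w(z).$$
Each $G(U,z)$ is a Laurent polynomial, bounded on the torus by a polynomial in $\|U\|$. We may thus assume that $\|U\|$ is at most a small multiple of $\kappa(T)$. Then $T+U$ is strictly submodular. By Brion's vertex formula, $G(T+U,z)$ is the sum of $z^H$ over the $H\in\Z^r$ satisfying
\begin{equation}\label{polytope}
\sum_{i\in I}H_i\le(T+U)(I)\quad\text{for all }I,\text{ with equality for the full set.}
\end{equation}

\emph{Step 2. Integration.} Put $\bp'=\bp$. For each cycle of $\sigma$, of length $a$, the variables of integration are one representation $\pi$ of the cycle and $a$ unit numbers $z_i$ whose product fixes $\pi$. The $z_i$ range over finitely many cosets of the torus $\prod z_i=1$, each of mass one. After summing over the basis, $f_U$ is analytic in these variables. Hence $\int f_Uz^Hdz$ decreases exponentially with the distance from $H$ to the vectors which are constant on cycles.

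So we may assume that this distance, too, is at most a small multiple of $\kappa(T)$. Then the inequalities \eqref{polytope} for unions of cycles imply all the others. To see this, average the indicator of $I$ over each cycle, and write the result as a convex combination of indicators of nested unions of cycles. If $I$ is not a union of cycles, the concavity of $T$ leaves a margin proportional to $\kappa(T)$.

Now sum freely over $H$ with given cycle sums. The lattice $\sum H_i=0$ has index $a$ in the character group of the torus $\prod z_i=1$. Fourier inversion therefore gives $1/a$ times the sum over the points where all $z_i$ of the cycle equal one number $\eta$, necessarily a root of unity. Up to $o(1)$, the integral is
$$\prod_{\rm cycles}\frac1a\ \sum_\eta\int\sum_Uf_U(\eta)\,G^{\rm cyc}(T+U,\eta)\prod_{\rm cycles}d\pi,$$
where $G^{\rm cyc}$ is $G$ formed with the cycles as blocks.

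\emph{Step 3. The mean.} The last expression is a quasi-polynomial in $T$. The terms with $\eta\ne1$ carry nontrivial characters $T\mapsto\eta^{H_w(T)}$. For large $\kappa(T)$, the integral of \eqref{planch} is the trace in degree $T_n$, a periodic function of $T_n$. A quasi-polynomial tending to zero in an open cone vanishes. So the terms with $\eta=1$ add up to the constant polynomial $t(h)$.

In these terms $\bp$ is constant on cycles, and $M_\sigma={\rm sgn}(\sigma)$ by (M2). Their integrands are
$${\rm sgn}(\sigma)\lim_{z\to1}\sum_w\Tr\big(M_w(\mathbf\Pi_z)^{-1}M_w(\mathbf\Pi)h\big)\frac{z^{H_w(T)}}{\Delta_w(z)},$$
where the blocks of $\mathbf\Pi$ are the $\pi^a$. Put $T_n=0$ in the polynomial identity, and average over real $T_1,\dots,T_{n-1}\in[-1,0]$. Since $\int_{-1}^0\xi^T\,dT=(1-\xi^{-1})/\log\xi$, the limit becomes $\Tr(\Omega h)$. Finally, averaging over permutations gives each ordered list of $r$ cycle lengths the weight $1/(r!\,a_1\cdots a_r)$.
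\end{proof}

\section{The edge operator on induced representations}

\subsection{Principal series}\label{ps}
Put $\Theta=q^{-(n-1)/2}L_E$, and consider the unramified principal series with parameters $\chi_1,\dots,\chi_n$. An $E$-fixed vector $f$ is determined by its values on the edges $L_{-1}\supset L_0$ ending at the standard lattice. The value depends only on the first step $a$ of the standard flag which contains the line $\varpi L_{-1}/\varpi L_0$. Call it $f(a)$.

The successors of the edge are the hyperplanes of $L_0/\varpi L_0$ which miss this line. Suppose that $b$ is the first step of the flag not contained in the hyperplane. There are $q^{n-a}$ successors with $b=a$, there are $(1-q^{-1})q^{n-b}$ for each $b<a$, and there are none with $b>a$. On each of them $f$ has the value $q^{b-(n+1)/2}\chi_bf(b)$. Thus
\begin{equation}\label{matrix}
(\Theta f)(a)=\chi_af(a)+(1-q^{-1})\sum_{b<a}\chi_bf(b).
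\end{equation}

For distinct $\chi_b$, let $\ell_a(f)=f(a)+\sum_{b<a}v_bf(b)$ be the eigenfunctional with eigenvalue $\chi_a$, and put $v_a=1$. By \eqref{matrix},
$v_b+\dots+v_a=c(\chi_b/\chi_a)(v_{b+1}+\dots+v_a)$.
So on the spherical vector $f_0=(1,\dots,1)$ we have
\begin{equation}\label{sph}
\ell_a(f_0)=\prod_{b<a}c(\chi_b/\chi_a).
\end{equation}
These are Casselman's functionals \cite{Ca}.

\begin{lemma}\label{d}
For $\pi\in\D_0$ we have $d(\pi)=-\ve(\pi)$ if $|\pi|\le1$, and $d(\pi)=0$ if $|\pi|>1$.
\end{lemma}

\begin{proof}
By \S\ref{discrete}, $\pi_\infty$ is induced from characters of groups $\GL_b(F)$. Each character contributes a string of parameters with ratio $q$, whose center has absolute value $|\pi|^\delta$. By \eqref{matrix}, the eigenvalues of $\Theta$ are the largest members of the strings. So $d(\pi)$ counts the strings with largest member $1$, and these occur only if $|\pi|\le1$. By \eqref{eps}, $\ve(\pi)+d(\pi)$ counts the strings with smallest member $q$, and these occur only if $|\pi|>1$.
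\end{proof}

\subsection{Weighted traces}
Fix $j\ge1$. Consider a pair $X\x$, which we call the \emph{marked block}, and blocks $\Pi_l=\pi_l^{a_l}$ with $\pi_l\in\D_0$, all together of rank $n$. The operators $M(\Pi_l,\Pi_{l'})$ and $M(\Pi_l,X\x)^{\pm1}$ define intertwining operators $M_w$ between all orderings of these blocks. Twisting the marked block means twisting all the others inversely. So \eqref{Omega} defines an operator $\Omega$ on the $K_S$-fixed vectors. Put
$$W([X]\x;\Pi_1,\dots,\Pi_r)=\Big(\omega(\x)\prod_l\omega(\Pi_l)\Big)^{-j}\,\Tr\Omega.$$
This is additive in $X$ and rational in the twists. For $r=0$ it is $\omega(\x)^{-j}\dim X^{K_S}$.

\begin{proposition}\label{local}
Let $h=\varpi^{-j}\Theta^{nj}$, and let the blocks $\Pi_i=\pi_i^{a_i}$ be twisted generically. Then $\Tr(\Omega(\mathbf\Pi)h)$ is a sum over the indices $p$ such that $\pi_l\in\D_0$ for all $l\ne p$, and over the eigenvalues $\theta$ of $\Theta$ on $\Pi_{p,\infty}$. Each term is invariant under a common twist of all blocks. After a twist which makes $\theta=1$, the term equals
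$$W\big(y_{\pi_p}^{a_p};\ (\Pi_l)_{l\ne p}\big).$$
\end{proposition}

\begin{proof}
Embed each $\Pi_{i,\infty}$ in a principal series. For an ordering $w$, group the coordinates $f(a)$ by blocks. By \eqref{matrix}, $\Theta$ is block triangular, and its diagonal blocks are the operators $\Theta_p$ of the factors. Different blocks have no common parameter. So a unique block unitriangular matrix $\Lambda_w$ satisfies $\Lambda_w\Theta=(\bigoplus_p\Theta_p)\Lambda_w$.

Let $J_w$ be the intertwining operator at $\infty$, and let $\gamma_w$ be the scalar by which it acts on $f_0$. Put $g_{w,p}(\theta)=\prod c(\beta/\theta)$, where $\beta$ runs over the parameters of the blocks which precede $p$ in $w$. We claim that
\begin{equation}\label{diag}
\Lambda_wJ_w\Lambda_1^{-1}=\gamma_w\bigoplus_p\frac{g_{w,p}}{g_{1,p}}(\Theta_p).
\end{equation}
If all parameters are distinct, $J_w$ matches the eigenfunctionals up to scalars, and \eqref{sph} determines the scalars. The factors coming from within one block cancel. The general case follows by continuity.

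All these operators preserve the $E$-fixed vectors induced from the $\Pi_{i,\infty}$. The $p$-th block of that subspace is the $E$-fixed space of $\Pi_{p,\infty}$, tensored with the spherical vectors of the other factors.

Insert \eqref{diag} in \eqref{Omega}. The outer factors $\Lambda_1^{\pm1}$ do not depend on $w$, and in the limit they conjugate $h$ to block diagonal form. The middle factor $\Lambda_w(\mathbf\Pi_{\exp\mu})\Lambda_w(\mathbf\Pi)^{-1}$ is block unitriangular, so it does not change the trace. What remains at $\infty$ is a function of $\Theta_p$, and its trace is a sum over $\theta$. When $\theta=1$, moving a block from the left of $\Pi_p$ to its right gives exactly the operator \eqref{marked}.
\end{proof}

Suppose that $\pi\notin\D_0$ and $d(\pi)\ne0$. For $\pi'\in\D_0$, the $E$-fixed space of $\pi'\times\pi$ has only the block of $\pi$. So by \eqref{diag}, $M(\pi',y_\pi)$ is the restriction of the global operator to an eigenvector of $\Theta$. By (M1),
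\begin{equation}\label{tie}
\partial_{\pi'}(y_\pi)=0\quad\text{if }|\pi'|=|\pi|.
\end{equation}

\section{The proof of the Main Theorem for edges}

\subsection{Residues}
The function $W$ can have poles only where an operator between two blocks, or its inverse, has a pole. Each such divisor fixes the ratio of two twisting variables.

\begin{lemma}\label{residue}
Let $\xi=[X]\x$ and $\Pi_1=\pi^a$. Suppose that all operators between two blocks, except possibly $M(\Pi_1,X\x)$, are holomorphic and invertible at the given point. Then near $z=1$,
$$W(\xi;(\Pi_1)_z,\Pi_2,\dots,\Pi_r)=-\frac{W(a\,y_\pi^{a-1}\partial_\pi\xi;\Pi_2,\dots,\Pi_r)}{z-1}+\text{\rm holomorphic}.$$
\end{lemma}

\begin{proof}
Give the marked block the index $0$. Start from an ordering in which $1$ immediately precedes $0$, and let $M=M(z)$ exchange these two blocks. Put $\nu=\mu_1-\mu_0$.

Write the part of the sum in \eqref{Omega} where $1$ precedes $0$ as $C_+/\nu$. Write the other part as $-M(ze^\nu)^{-1}C_-M(z)/\nu$. The operators $C_\pm$ are holomorphic in $(z,\mu)$, since they never exchange $0$ and $1$, and their other poles in $\mu$ cancel in pairs.

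At $\nu=0$ only the orderings in which $0$ and $1$ are neighbors survive. So at $\mu=0$ we have $C_+=\Omega'$ and $C_-=M\Omega'M^{-1}$, where $\Omega'$ is \eqref{Omega} with $(\Pi_1)_z\times X$ as a single block. Differentiating in $\mu_1$ gives
\begin{equation}\label{merge}
\Omega=\frac{\partial C_+}{\partial\mu_1}-M^{-1}\frac{\partial C_-}{\partial\mu_1}M+M^{-1}z\frac{dM}{dz}\,\Omega'.
\end{equation}
The first two terms have holomorphic trace.

Write $M=P\,{\rm diag}((z-1)^{-m_i})\,Q$ with $P,Q$ holomorphic and invertible. Since $\Omega'$ and $M\Omega'M^{-1}$ are both holomorphic, the derivatives of $P$ and $Q$ also contribute holomorphic traces. The polar part of $\Tr\Omega$ is thus
$$-\frac1{z-1}\sum_im_i\,(Q\Omega'Q^{-1})_{ii}\big|_{z=1}.$$
The indices with $m_i=m$ give a basis of the fixed vectors induced from the layer $Y_m/Y_{m-1}$ of $\Pi_{1,S}\times X$. By the naturality of $J$, the operator $\Omega'$ preserves the induced filtration, and acts on this layer as the operator \eqref{Omega} with marked block $(Y_m/Y_{m-1})x_\pi^a\x$. The lemma now follows from \S\ref{divisor}.
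\end{proof}

\subsection{Moving the contours}\label{contours}
We shall compute traces only for large $j$. The following remark shows that this suffices.

\begin{lemma}\label{entire}
Let $Z\in1+u\Z[[u]]$, and let $Z^*$ be a rational function with algebraic coefficients and $Z^*(0)=1$. If $\log(Z/Z^*)$ is a polynomial $P$, then $Z=Z^*$.
\end{lemma}

\begin{proof}
For a suitable integer $N\ge1$, the coefficients of $\exp P(Nu)$ are integers in one number field. Every conjugate of this series is entire. So the norms of the coefficients tend to zero, and $\exp P$ is a polynomial. Hence $P=0$.
\end{proof}

\begin{proof}[Proof of (1) and (2)]
Let $h=\varpi^{-j}\Theta^{nj}$. The complex $X_K$ comprises the degrees modulo $n\delta$, so
$$\tfrac1n\Tr L_E^{nj}=q^{jn(n-1)/2}\,\delta\,t(h).$$
By Lemmas \ref{finite} and \ref{entire} and Propositions \ref{integral} and \ref{pure}, it is enough to prove that
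\begin{equation}\label{goal}
\delta\,t(h)=W(\zeta_n)\quad\text{for all large }j.
\end{equation}

The integrands in Proposition \ref{TF} are holomorphic near the unitary tori. Move $\pi_i$ to modulus $e^{\epsilon t_i}$, with $\epsilon>0$ small and $t_i\in[0,1]$ generic. We shall average over the $t_i$. Proposition \ref{local} applies on these contours.

Give the marked block the index $0$, and twist so that $\theta=1$. A twist by $z$ multiplies $\theta$ by $z^\delta$. So for a twist-invariant function $f$,
$$\delta\int\sum_\theta f(\pi,\theta)\,d\pi=\sum_{\pi\in\D}d(\pi)f(\pi,1).$$
If $\pi\in\D_0$, each eigenvalue on $\pi$ occurs $a$ times on $\pi^a$. The sum over $a$ then gives the marked class $\rho_\pi=\log(1+y_\pi)$. If $\pi\notin\D_0$, only $a=1$ contributes, and the marked class is $\rho_\pi=y_\pi$. Keeping only terms of total rank $n$, we obtain
$$\delta\,t(h)=\sum_{\pi\in\D}d(\pi)\sum_{r\ge0}\frac1{r!}\sum_{a_1,\dots,a_r}\prod_l\frac{(-1)^{a_l-1}}{a_l^2}
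\int_{[0,1]^{r+1}}\!dt\int W(\rho_\pi;\pi_1^{a_1},\dots,\pi_r^{a_r})\prod_ld\pi_l,$$
where $\pi_l\in\D_0$ has modulus $|\pi|e^{\epsilon(t_l-t_0)}$.

Now multiply all $r$ radii by a common factor which increases to infinity. The ratios among the unmarked blocks stay near $1$, so by (M1) their mutual operators stay regular. As the $t_l$ are generic, only one block at a time meets a singularity with the marked block.

When the block $\pi_l^{a_l}$ does so, Lemma \ref{residue} leaves behind an integral of the same kind with one block fewer. In it the marked class $\xi$ is replaced by $a_ly_{\pi_l}^{a_l-1}\partial_{\pi_l}\xi$. The sign is $+$, because the contour moves outwards. Each isomorphism class $\pi_l$ counts once, by the choice of $d\pi$. Continue to enlarge the remaining contours of this new integral from their current position.

Only finitely many rational functions $\Tr\Omega$ occur, and they do not depend on $j$. So for large $j$ the factors $\omega(\pi_l)^{-ja_l}$ make every integral with an unmarked block tend to zero. Only the terms in which all blocks have been absorbed survive.

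For small $\epsilon$, the blocks are absorbed in order of increasing modulus, and at equal modulus in order of decreasing $t_l$. A block can be absorbed at modulus $|\pi|$ only if $t_l<t_0$. The $r!$ labelings cancel the factor $1/r!$. A prescribed order of $i$ blocks of equal modulus has probability $1/i!$; at modulus $|\pi|$ it has probability $t_0^i/i!$. Summing over $a_l$ produces $D_{\pi_l}$. With $D_{(\lambda)}=\sum_{|\pi'|=\lambda}D_{\pi'}$, we find that $\delta\,t(h)$ is $W$ of the rank $n$ part of
\begin{equation}\label{flow}
\sum_{\pi\in\D}d(\pi)\,\Phi_{|\pi|}\int_0^1\exp\big(t_0D_{(|\pi|)}\big)(\rho_\pi)\,dt_0.
\end{equation}

If $\pi\notin\D_0$, the integral is $y_\pi$ by \eqref{tie}. This gives the last sum in \eqref{zeta}. For the other terms put
$$\ell_\lambda=\sum_{\pi\in\D_0,\ |\pi|=\lambda}\ve(\pi)\log(1+y_\pi).$$
By \eqref{eps} and Proposition \ref{integral}, $D_{(\lambda)}$ acts as multiplication by $\ell_\lambda$ on series in these $y_\pi$. By Lemma \ref{d}, only $\lambda\le1$ contributes to \eqref{flow}, and its contribution is
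$$\Phi_\lambda\int_0^1(-\ell_\lambda)e^{t_0\ell_\lambda}\,dt_0=\Phi_\lambda(1)-\Phi_\lambda\exp(D_{(\lambda)})(1).$$
The sum over $\lambda\le1$ telescopes to $\Phi_1(1)-\Phi_0(1)$. So \eqref{flow} equals $\zeta$. This proves \eqref{goal}, and hence (1). Since $|\omega(\pi)|=|\pi|^{\delta\rk\pi}$, part (2) follows from Proposition \ref{pure}.
\end{proof}

\section{The gallery zeta function and the zeta identity}

\subsection{Comparison of galleries and type $2$ edges}
In this section $n=3$. For $\pi\in\D$ of rank $2$ or $3$, define $d'(\pi)$ as follows.
\begin{itemize}
\item $d'(\pi)=1$ if $\pi$ is a character whose two largest parameters are $1$ and $q$.
\item $d'(\pi)=-1$ if $\pi_\infty$ is a twisted Steinberg representation, or is induced from one of $\GL_2(F)$ and a character, and the two smallest parameters of the Steinberg factor are $1$ and $q$.
\item $d'(\pi)=0$ otherwise.
\end{itemize}
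For $\chi\in\D$ of rank one, let $\ve'(\chi)$ be $1$ if $\omega(\chi)=q^2$, $-1$ if $\omega(\chi)=q$, and $0$ otherwise. Let $\zeta_2^*$ be obtained from $\zeta_2$ by twisting every representation by $|\det|^{-1}$. Put
\begin{equation}\label{zetaprime}
\zeta'=\sum_{\rk\pi=3}d'(\pi)y_\pi
+\sum_{\rk\pi=2}d'(\pi)\sum_{\substack{\rk\chi=1\\|\chi|>|\pi|}}\big(\partial_\chi+\ve'(\chi)y_\chi\big)y_\pi
-\zeta_1\zeta_2^*.
\end{equation}
The proof of Proposition \ref{pure} shows that only pure representations occur in $\zeta'$.

\begin{theorem}\label{gallery}
$Z_1(X_K,u^2)/Z_2(X_K,-u)=\ZZ(\zeta',u)$.
\end{theorem}

\begin{proof}
Reversal identifies closed geodesics of types $1$ and $2$. So the logarithm of the left side is $\sum_m\Tr(h_m)u^m/m$, where $h_m=L_B^m$ for odd $m$ and $h_m=L_B^m(2e-1)$ for even $m$. By Lemmas \ref{finite} and \ref{entire}, we may take $m=3j$ with $j$ large, and apply Proposition \ref{TF} to $q^{-m}\varpi^{-j}h_m$.

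The Iwahori-fixed vectors of a representation map isomorphically onto those of its normalized Jacquet module for $\GL_2\times\GL_1$ \cite{Ca}. There $e$ is the spherical projector of $\GL_2$. The operator $L_B$ is $q^{1/2}$ times the element of determinant $-\varpi$ which normalizes the Iwahori subgroup of $\GL_2$. Thus $q^{-m}h_m$ has trace $0$ on a principal series of $\GL_2$. On the character with parameters $\theta,q\theta$ it has trace $\theta^m$, and on the Steinberg representation with these parameters it has trace $-\theta^m$.

The Jacquet module of a generic principal series of $\GL_3$ is the sum of three principal series of $\GL_2$. Each is given by a choice of two parameters, which we call marked. The projection onto it moves the unmarked parameter $\beta$ to the last place by an intertwining integral. These projections are block unitriangular for the Bruhat decomposition \cite[\S3]{Ca}. They multiply the spherical vector by $\prod c(\beta/\theta)$, over the marked $\theta$ which follow $\beta$.

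So the proof of Proposition \ref{local} applies with two changes. First, $g_{w,p}$ now has a factor for each marked parameter. Second, when two marked parameters with ratio $x$ are exchanged, \eqref{diag} acquires the normalized $\GL_2$ operator
$$R(x)=e+\frac{x-q^{-1}}{1-x/q}\,(1-e).$$

\emph{Case I. Both marked parameters lie in one block.} The operator $R$ does not occur. So only characters and Steinberg representations of $\GL_2$ contribute, and their signed multiplicity, after twisting to the parameters $1,q$, is $d'(\pi)$. The extra factor $c(\beta/q)^{-1}$ replaces $\partial_\chi$ by $\partial_\chi+\ve'(\chi)y_\chi$. At $|\chi|=|\pi|$ we have $|\omega(\chi)|=q^{1/2}$, so this operator kills $y_\pi$, by Proposition \ref{integral} or \eqref{tie}. Moving the contour as in \S\ref{contours} gives the first two sums in \eqref{zetaprime}.

\emph{Case II. The marked parameters lie in different blocks.} Apply \eqref{merge} to these two blocks. Since $h_m$ has trace zero on principal series, only the derivative of $R$ contributes. Apart from the central character, the term is
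$$\Tr\Big(R^{-1}z\frac{dR}{dz}\,q^{-m}h_m\Big)\cdot\Tr\Omega'.$$
If there are two blocks, then $\Omega'=1$. If there are three, then $\Tr\Omega'$ is the sum of the logarithmic derivatives of the determinants of the operators between the unmarked character and each marked block.

Thus every term splits into a marked part of rank one and a marked part of rank two. Each part has the same weight as in \S\ref{contours}. Integrating out the unmarked character, if there is one, and summing over the terms gives $\zeta_1$ and a twist of $\zeta_2$.

Normalize the marked parameter of the first part to be $1$, and let $x$ be that of the second. Before the small shift, $|x|$ is $1$ or $q^{\pm1/2}$. For large $x$ the integrand is $O(|x|^{m/2-2j})=O(|x|^{-j/2})$. Moving $x$ outwards, we cross only the pole $x=q$ of $R$. It contributes the trace of $q^{-m}h_m$ on the Steinberg constituent, which is $-1$. The total is $-\zeta_1\zeta_2^*$.
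\end{proof}

\subsection{Proof of part (3)}
The first assertion follows from Theorem \ref{gallery} and the purity of $\zeta'$. The left side of \eqref{identity} equals $\ZZ(\zeta_3+\zeta',u)$. The terms of degree one in the variables are $\sum_{\rk\pi=3}(d(\pi)+d'(\pi))y_\pi$. A discrete representation of $\GL_3$ is a character or is cuspidal, so by temperedness there are four cases.
\begin{itemize}
\item If $\pi$ is cuspidal and unramified at $\infty$, then $d+d'$ is the multiplicity of $1$ in $\beta(\pi)$.
\item If $\pi$ is a character, the same holds, except that one must subtract $1$ when $\beta(\pi)=\{1,q,q^2\}$.
\item If $\pi_\infty$ is induced from a twisted Steinberg representation of $\GL_2$ and a character, then $d+d'=0$.
\item If $\pi_\infty$ is a twisted Steinberg representation, then $d+d'$ is $-1$ when $\beta(\pi)=\{1,q,q^2\}$, and $0$ otherwise.
\end{itemize}

On a spherical representation with $\omega(\pi)=1$, the polynomial $I-A_1u+qA_2u^2-q^3u^3I$ acts by $\prod_\beta(1-q\beta u)$. Collecting the twists by cube roots of unity, we see that the multiplicities of $1$ give the denominator of \eqref{identity}.

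Each correction with $\beta(\pi)=\{1,q,q^2\}$ has $\omega(\pi)=q^3$, and gives the factor $(1-u^3)^{\dim\pi_f^K}$. The characters account for $\dim H^0(X_K,\C)$. By Harder's theorem \cite{Ha2}, $H^1(X_K,\C)=0$, and $\dim H^2(X_K,\C)$ is the multiplicity of the Steinberg representation in the discrete spectrum of level $K$. So the corrections multiply to $(1-u^3)^{\chi(X_K)}$. This completes the proof of the Main Theorem. \qed

\section{Another form of the answer at level one}

\subsection{A recursion}
Let $\mathfrak n=A$, so that $y_\pi=x_\pi$. Let $m(\pi',\pi)$ be the order of pole of $s(\pi'_z,\pi)$ at $z=1$, counted negatively at a zero. Then $\exp D_{\pi'}$ is the ring automorphism $x_\pi\mapsto x_\pi(1+x_{\pi'})^{m(\pi',\pi)}$, followed by multiplication by $(1+x_{\pi'})^{\ve(\pi')}$. Composing these maps in order of modulus gives the following.

\begin{proposition}\label{Y}
Let $Y_\pi$, $\pi\in\D$, be the unique series satisfying
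$$Y_\pi=x_\pi\prod_{\pi'\in\D_0,\ |\pi'|>|\pi|}(1+Y_{\pi'})^{m(\pi',\pi)}.$$
Then $\Phi_\lambda(1)=\prod_{\pi\in\D_0,\,|\pi|>\lambda}(1+Y_\pi)^{\ve(\pi)}$ and $\Phi_{|\pi|}(y_\pi)=Y_\pi\,\Phi_{|\pi|}(1)$.
\end{proposition}

\subsection{Proof of Corollary \ref{poly}}
Let $A=\mathbb F_q[t]$. The geometric affine line has no nontrivial tame covers, so by \cite{La2} the set $\D$ consists of characters. Only those with parameters $q^i,q^{i+1},\dots,q^l$, for integers $i\le l$, occur in $\zeta$. Denote such a character by $[i,l]$. Up to a constant,
$$s(\pi',\pi)=\prod_{\beta',\beta}\frac{1-\beta'/(q\beta)}{1-q\beta'/\beta}.$$
Hence, if $[i',l']$ has larger modulus than $[i,l]$, that is, if $i'+l'>i+l$, then
$$m([i',l'],[i,l])=-\mathbf 1_{i\le i'\le l+1\le l'}-\mathbf 1_{i+1\le i'\le l\le l'}.$$
Each of these two conditions implies $i'+l'>i+l$. Also $\ve([i,l])=\mathbf 1_{i=1}-\mathbf 1_{l=0}$.

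Since $\ZZ$ depends only on ranks and central characters, we may substitute $x_{[i,l]}=t_i\cdots t_l$, where $t_i$ has rank one and $\omega(t_i)=q^i$. Put
$$P(i,l)=1+t_l+t_lt_{l-1}+\dots+t_l\cdots t_i,\qquad P(l+1,l)=1.$$
From $P(i,l+1)=1+t_{l+1}P(i,l)$ we get the relation, known as the $T$-system of $\mathfrak{sl}_2$,
$$P(i,l)P(i+1,l+1)=P(i,l+1)P(i+1,l)+t_i\cdots t_l.$$
Set $Y_{[i,l]}=t_i\cdots t_l/\big(P(i,l+1)P(i+1,l)\big)$. Then
$$1+Y_{[i,l]}=\frac{P(i,l)P(i+1,l+1)}{P(i,l+1)P(i+1,l)},\qquad\text{so}\qquad
\prod_{i\le i'\le l\le l'}(1+Y_{[i',l']})=P(i,l)$$
by telescoping. Therefore these series solve the recursion of Proposition \ref{Y}.

Let $P=1+t_0+t_0t_{-1}+\cdots$. Telescoping again gives
$$\Phi_1(1)=\prod_{l\ge1}(1+Y_{[1,l]})=1+t_1,\qquad
\frac{\Phi_1(1)}{\Phi_0(1)}=\prod_{i\le0}(1+Y_{[i,0]})=\frac{(1+t_1)P}{1+t_1P}.$$
Hence $\zeta=1-1/P=\sum_{r\ge1}(-1)^{r-1}(P-1)^r$. The term of rank $a$ in $P$ has $\omega^{-1}=q^{\binom a2}$. This proves the corollary. \qed

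\smallskip
For the same ring, \eqref{zetaprime} reads
$$\zeta'=t_{-1}t_0t_1-t_0t_1^2-t_0(t_0t_1-t_1^2)=t_{-1}t_0t_1-t_0^2t_1.$$
So $Z_1(u^2)/Z_2(-u)=(1-q^2u^3)/(1-q^3u^3)$ for $\PGL_3(\mathbb F_q[t])$, in agreement with the direct computations of \cite{HK1,HK2}.

\begin{thebibliography}{KLW}
\bibitem[APW]{APW} C. Arends, C. Peterson and T. Weich, \emph{Resonances on geometrically finite graphs}, arXiv:2603.26443.
\bibitem[Ar1]{Ar1} J. Arthur, \emph{On the inner product of truncated Eisenstein series}, Duke Math. J. 49 (1982).
\bibitem[Ar2]{Ar2} J. Arthur, \emph{On a family of distributions obtained from Eisenstein series II}, Amer. J. Math. 104 (1982).
\bibitem[Ar3]{Ar3} J. Arthur, \emph{Intertwining operators and residues I}, J. Funct. Anal. 84 (1989).
\bibitem[Ca]{Ca} W. Casselman, \emph{The unramified principal series of $p$-adic groups I}, Compositio Math. 40 (1980).
\bibitem[DK]{DK} A. Deitmar and M.-H. Kang, \emph{Tree-lattice zeta functions and class numbers}, Michigan Math. J. 67 (2018).
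\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem[Ha1]{Ha1} G. Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. 100 (1974).
\bibitem[Ha2]{Ha2} G. Harder, \emph{Die Kohomologie $S$-arithmetischer Gruppen \"uber Funktionenk\"orpern}, Invent. Math. 42 (1977).
\bibitem[HK1]{HK1} S. Hong and S. Kwon, \emph{Edge zeta function and closed cycles in the standard non-uniform complex from $\PGL_3$}, arXiv:2411.15489.
\bibitem[HK2]{HK2} S. Hong and S. Kwon, \emph{Chamber zeta function and closed galleries in the standard non-uniform complex from $\PGL_3$}, arXiv:2512.23276.
\bibitem[Ih]{Ih} Y. Ihara, \emph{On discrete subgroups of the two by two projective linear group over $p$-adic fields}, J. Math. Soc. Japan 18 (1966).
\bibitem[KL]{KL} M.-H. Kang and W.-C. W. Li, \emph{Zeta functions of complexes arising from $\PGL(3)$}, arXiv:0804.2305.
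\bibitem[KLW]{KLW} M.-H. Kang, W.-C. W. Li and C.-J. Wang, \emph{The zeta functions of complexes from $\PGL(3)$: a representation-theoretic approach}, Israel J. Math. 177 (2010).
\bibitem[KY]{KY} M.-H. Kang and J.-K. Yu, \emph{Zeta functions of $\PGL_n$ over non-Archimedean local fields}, arXiv:2607.21262.
\bibitem[KS]{KS} C. D. Keys and F. Shahidi, \emph{Artin $L$-functions and normalization of intertwining operators}, Ann. Sci. \'ENS 21 (1988).
\bibitem[KoS]{KoS} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.
\bibitem[KSV]{KSV} I. Kostov, D. Serban and D.-L. Vu, \emph{TBA and tree expansion}, arXiv:1805.02591.
\bibitem[LL]{LL} J.-P. Labesse and B. Lemaire, \emph{La formule des traces tordue pour les corps de fonctions}, arXiv:2102.02538.
\bibitem[LW]{LW} J.-P. Labesse and J.-L. Waldspurger, \emph{La formule des traces tordue d'apr\`es le Friday Morning Seminar}, CRM Monograph Series 31, 2013.
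\bibitem[La1]{La1} L. Lafforgue, \emph{Chtoucas de Drinfeld et conjecture de Ramanujan--Petersson}, Ast\'erisque 243 (1997).
\bibitem[La2]{La2} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).
\bibitem[MW1]{MW1} C. M\oe glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'ENS 22 (1989).
\bibitem[MW2]{MW2} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral Decomposition and Eisenstein Series}, Cambridge Univ. Press, 1995.
\bibitem[Na]{Na} H. Nagoshi, \emph{Selberg zeta functions over function fields}, J. Number Theory 90 (2001).
\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques, d'apr\`es Harish-Chandra}, J. Inst. Math. Jussieu 2 (2003).
\bibitem[Yu]{Yu} H. Yu, \emph{Comptage des syst\`emes locaux $\ell$-adiques sur une courbe}, Ann. of Math. 197 (2023).
\end{thebibliography}
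\end{document}
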